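\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\dist{\operatorname{dist}}
\newcommand\norm[1]{\|#1\|}
\newcommand\one{\mathbf 1}
\newcommand\ff{\mathbf f}

\begin{document}

\title[Equality of moments in Banach spaces]
{Equality of moments of Banach space valued random variables
by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B11; 46B28}

\begin{abstract}
Janson and Kaijser proved that in a separable Banach space with the
approximation property, two random variables with finite $k$th moments of the
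norm and equal weak $k$th moments have equal projective $k$th moments.
We derive this from the definition of the approximation property by two
applications of the scalar dominated convergence theorem, without tensor
products or vector-valued integration.

We also give short proofs of their versions of the theorem for $C(K)$ and for
the non-separable space $D[0,1]$. The latter rests on an elementary fact: every
bounded multilinear form on $D[0,1]$ is an iterated limit of forms that depend
on finitely many point values.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Consider two random variables $X$ and $Y$ in a real Banach space $B$, and fix
an integer $k\ge1$. There are two natural ways of saying that their $k$th
moments agree. The \emph{projective} moments agree if
\begin{equation}\label{multi}
 \E\alpha(X,\dots,X)=\E\alpha(Y,\dots,Y)
\end{equation}
for every bounded $k$-linear form $\alpha$ on $B$, and the \emph{weak} moments
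agree if
\begin{equation}\label{weak}
 \E\bigl(x_1^*(X)\dotsm x_k^*(X)\bigr)=\E\bigl(x_1^*(Y)\dotsm x_k^*(Y)\bigr)
\end{equation}
for all $x_1^*,\dots,x_k^*\in B^*$. (Remark~\ref{Rtensor} explains the
terminology.) Condition \eqref{multi} is needed for Zolotarev distances to be
finite, and hence in the contraction method, see e.g.\ Neininger and Sulzbach
\cite{NS}, while \eqref{weak} is much easier to verify.

A product of $k$ functionals is a $k$-linear form, so \eqref{multi} implies
\eqref{weak}. The purpose of this note is to give a simple proof of the
converse, which is the main result of Janson and Kaijser on this question
\cite[Theorem 1.1]{JK}.

\begin{theorem}\label{Tmain}
Let $B$ be a separable Banach space with the approximation property, and let
$X$ and $Y$ be Borel measurable random variables in $B$ with
$\E\norm X^k+\E\norm Y^k<\infty$. Then \eqref{weak} implies \eqref{multi}, so
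the two conditions are equivalent.
\end{theorem}

The proof in \cite{JK} forms the Bochner integral of $X^{\otimes k}$ in the
completed projective tensor power of $B$. It then shows, by induction on $k$
from Grothendieck's tensor criterion for the approximation property, that this
space maps injectively into the injective tensor power. The injectivity can
also be proved directly, by expanding a tensor in an absolutely convergent
series, rescaling the terms and inserting finite rank operators; see
\cite[Chapter 4]{Ryan} for two factors and Bouafia and De Pauw
\cite[Proposition 2.2]{BDP} for several.

We keep from these arguments only the insertion of finite rank operators, and
we never leave $B$. The one difficulty is that the operators provided by the
approximation property need not be uniformly bounded. It is overcome by the
function $N(x)=\sup_j j\dist(x,F_j)$, where the $F_j$ are suitable
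finite-dimensional subspaces. This function both selects the operators and
dominates them.

The hypothesis on $B$ cannot be dropped \cite[Theorem 1.2]{JK}.

\begin{theorem}\label{Tcounter}
In some separable reflexive Banach space there are bounded random variables
$X$ and $Y$ that, with $k=2$, satisfy \eqref{weak} but not \eqref{multi}.
\end{theorem}

We have no simplification of this example, which is already short, and include
it only for completeness.

In function spaces, point evaluations are enough. The next theorem combines
\cite[Theorems 1.3, 11.23 and 16.13]{JK}.

\begin{theorem}\label{Tfun}
Let $B$ be $C(K)$, with $K$ a compact metric space, or $D[0,1]$, with
$K=[0,1]$. Let $X$ and $Y$ be random elements of $B$ such that $X(t)$ and
$Y(t)$ are measurable for each $t\in K$. Assume either
\begin{enumerate}
\item[(i)] $\E\norm X^k+\E\norm Y^k<\infty$, or
\item[(ii)] $k=2$ and $\sup_t\E X(t)^2+\sup_t\E Y(t)^2<\infty$.
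\end{enumerate}
Then all expectations in \eqref{multi} and \eqref{weak} exist, and each of
these conditions is equivalent to
\begin{equation}\label{point}
 \E\bigl(X(t_1)\dotsm X(t_k)\bigr)=\E\bigl(Y(t_1)\dotsm Y(t_k)\bigr),
 \qquad t_1,\dots,t_k\in K.
\end{equation}
\end{theorem}

The space $D[0,1]$ is not separable, and here even the measurability of
$\alpha(X,\dots,X)$ is a problem. The treatment in \cite[Sections 13--16]{JK}
goes through the dual space, the maximal ideal space, a measurable enumeration
of jumps, weak separability of tensor powers and Huff's criterion for Pettis
integrability. We replace these steps by one deterministic statement,
Theorem~\ref{TD}. Only case (ii) needs a deep tool, Grothendieck's theorem,
which is used for the same purpose in \cite{JK}. The many further results in
\cite{JK}, for instance on the existence of moments in Pettis sense, are not
treated here.

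Section~\ref{Snot} contains notation and a trivial lemma.
Theorems~\ref{Tmain} and~\ref{Tcounter} are proved in Section~\ref{Sap}.
Sections~\ref{SC} and~\ref{SD} construct approximations in $C(K)$ and $D[0,1]$,
and Section~\ref{Smom} deduces Theorem~\ref{Tfun}. Numbered references to
\cite{JK} are to the arXiv version of August 2012.

\section{Notations}\label{Snot}

The norm of a $k$-linear form is
$\norm\alpha:=\sup\{|\alpha(x_1,\dots,x_k)|:\norm{x_i}\le1\}$.
A $0$-linear form is a real number.

A \emph{finite rank operator} on $B$ is a map
\begin{equation}\label{rank}
 Tx=\sum_{r=1}^R x_r^*(x)\,b_r,\qquad x_r^*\in B^*,\ b_r\in B.
\end{equation}
The space $B$ has the \emph{approximation property} if, for each compact
$Q\subset B$ and $\varepsilon>0$, some finite rank operator $T$ satisfies
$\norm{Tx-x}\le\varepsilon$ for all $x\in Q$.

$D=D[0,1]$ consists of the right-continuous real functions on $[0,1]$ that have
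left limits. Both $D$ and $C(K)$ carry the supremum norm. The supremum can be
restricted to a fixed countable set, so $\norm X$ is measurable in
Theorem~\ref{Tfun}.

\begin{lemma}\label{Lfinite}
Let $T_1,\dots,T_k$ be of the form \eqref{rank}, with all functionals taken from
a set $\Gamma\subseteq B^*$. If \eqref{weak} holds for
$x_1^*,\dots,x_k^*\in\Gamma$, then, for every $k$-linear form $\alpha$,
\[
 \E\alpha(T_1X,\dots,T_kX)=\E\alpha(T_1Y,\dots,T_kY).
\]
\end{lemma}

\begin{proof}
By multilinearity, $x\mapsto\alpha(T_1x,\dots,T_kx)$ is a finite linear
combination of products of $k$ elements of $\Gamma$.
\end{proof}

\begin{remark}\label{Rtensor}
In the setting of Theorem~\ref{Tmain}, $X^{\otimes k}$ is a continuous function
of $X$ with norm $\norm X^k$ in both the projective and the injective tensor
power, so it has a Bochner expectation in each. The dual of the projective power
is the space of bounded $k$-linear forms, and the functionals
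$x_1^*\otimes\dots\otimes x_k^*$ separate the points of the injective power
\cite[Chapters 2--3]{Ryan}. Thus \eqref{multi} and \eqref{weak} express equality
of the projective and of the injective moments, respectively. We make no use of
this translation.
\end{remark}

\section{The approximation property}\label{Sap}

\begin{lemma}\label{LN}
Let $X$ and $Y$ be random variables in a separable Banach space $B$ with
$\E\norm X^k+\E\norm Y^k<\infty$. There is a positively homogeneous Borel
function $N:B\to[0,\infty]$ such that $N(x)\ge\norm x$, the set $\{N\le1\}$ is
compact, and $\E N(X)^k+\E N(Y)^k<\infty$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be dense in $B$. The distance from $x$ to the span of
$x_1,\dots,x_n$ is at most $\norm x$ and tends to $0$. By dominated convergence,
there are therefore finite-dimensional subspaces $F_j$ with
\[
 \E\dist(X,F_j)^k+\E\dist(Y,F_j)^k\le2^{-j},\qquad j\ge2.
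\]
Put $F_1:=\{0\}$ and
\[
 N(x):=\sup_{j\ge1}\,j\dist(x,F_j).
\]
This is positively homogeneous, Borel, and at least $\norm x$. Bounding the
supremum by a sum gives
$\E N(X)^k\le\E\norm X^k+\sum_{j\ge2}j^k2^{-j}<\infty$, and likewise for $Y$.
The set $\{N\le1\}$ is closed, and for every $j$ it lies within distance $1/j$
of the compact set $\{y\in F_j:\norm y\le2\}$. Hence it is totally bounded, and
thus compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Take $N$ from Lemma~\ref{LN}, and choose finite rank operators $T_n$ with
$\norm{T_nx-x}\le1/n$ on $\{N\le1\}$. By homogeneity,
\[
 \norm{T_nx-x}\le N(x)/n,\qquad x\in B.
\]
Thus $T_nX\to X$ a.s.\ and $\norm{T_nX}\le2N(X)$, and the same holds for $Y$.
If $\alpha$ is a bounded $k$-linear form, then $\alpha(T_nX,\dots,T_nX)$ is
dominated by the integrable variable $2^k\norm\alpha N(X)^k$. Consequently, by
dominated convergence and Lemma~\ref{Lfinite},
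\begin{align*}
 \E\alpha(X,\dots,X)&=\lim_{n\to\infty}\E\alpha(T_nX,\dots,T_nX)\\
 &=\lim_{n\to\infty}\E\alpha(T_nY,\dots,T_nY)=\E\alpha(Y,\dots,Y).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The content of Lemma~\ref{LN} is not new. It is a form of the theorem that a
probability measure on a separable Banach space lives on a compactly embedded
Banach space, which can be chosen to retain integrability of the norm; see
Buldygin \cite{Buldygin}, Ostrovsky \cite{Ostrovsky} and
\cite[Section 7.12]{Bogachev} for results of this type. The use of distances to
finite-dimensional subspaces goes back to de Acosta's flat concentration
\cite{deAcosta}. Approximation of the identity by finite rank operators with
respect to a measure is the subject of Fonf, Johnson, Pisier and Preiss
\cite{FJPP}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Tcounter}]
We follow \cite[Section 8]{JK}. By Enflo \cite{Enflo}, there is a separable
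reflexive space $E$ without the approximation property. By Grothendieck's
criterion \cite[Theorem 1.e.4]{LT}, there are then non-zero $x_n\in E$ and
$x_n^*\in E^*$ such that $\sum_n\norm{x_n}\norm{x_n^*}<\infty$ and
$\sum_nx_n^*(b)x_n=0$ for all $b\in E$, whereas $\sum_nx_n^*(x_n)\ne0$.

Let $(U,V)$ equal $(x_n/\norm{x_n},x_n^*/\norm{x_n^*})$ with probability
proportional to $\norm{x_n}\norm{x_n^*}$. Then $\E V(U)\ne0$, and
$\E\bigl(a(U)V(b)\bigr)=0$ for all $a\in E^*$ and $b\in E$. In the separable
reflexive space $B:=E\oplus E^*$, take $X:=(U,V)$ and $Y:=(U,-V)$.

Any two functionals on $B$ have the form $(u,v)\mapsto a_i(u)+v(b_i)$, $i=1,2$.
The two sides of \eqref{weak} then differ by
$2\E\bigl(a_1(U)V(b_2)+a_2(U)V(b_1)\bigr)=0$. For
$\alpha\bigl((u,v),(u',v')\bigr):=v(u')$, the two sides of \eqref{multi} differ
by $2\E V(U)\ne0$.
\end{proof}

\section{$C(K)$}\label{SC}

The following definition applies to both spaces in Theorem~\ref{Tfun}.

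\begin{definition}
A \emph{sampling operator} is an operator
\begin{equation}\label{sample}
 Tf=\sum_{r=1}^Rf(t_r)g_r,\qquad
 t_r\in K,\quad g_r\in B,\quad g_r\ge0,\quad\sum_rg_r=1.
\end{equation}
(Thus $\norm T\le1$.) A sequence $(T_n)$ of sampling operators is
\emph{adapted} to a $k$-linear form $\alpha$ if, for each $i\le k$ and all
$f_1,\dots,f_k\in B$,
\begin{equation}\label{adapt}
 \alpha(f_1,\dots,f_{i-1},T_nf_i,f_{i+1},\dots,f_k)\to\alpha(f_1,\dots,f_k)
 \qquad\text{as }n\to\infty.
\end{equation}
\end{definition}

In $C(K)$, the usual partitions of unity give a sequence that works for all
forms; cf.\ \cite[Lemma 11.14]{JK}.

\begin{lemma}\label{LC}
If $(K,d)$ is a compact metric space, there are sampling operators $T_n$ with
$\norm{T_nf-f}\to0$ for all $f\in C(K)$. They are adapted to every bounded
multilinear form.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many open balls of radius $1/n$, with centres $t_r$. Put
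$h_r(t):=\max\{1/n-d(t,t_r),0\}$ and $g_r:=h_r/\sum_sh_s$, and define $T_n$ by
\eqref{sample}. Then $\norm{T_nf-f}\le\sup\{|f(s)-f(t)|:d(s,t)<1/n\}$, which
tends to $0$ by uniform continuity.
\end{proof}

\section{$D[0,1]$}\label{SD}

Let $e_t:=\one_{[t,1]}$ for $t\in[0,1]$. The linear span of these functions
consists of the step functions in $D$, and is dense
\cite[Section 12, Lemma 1]{Billingsley}.

Since $D$ is not separable, Lemma~\ref{LC} fails, and the sampling points will
have to depend on the form. The next lemma shows that countably many points
suffice. Its proof uses random signs, as does \cite[Lemma 12.2]{JK} for
$c_0(S)$. Stating it for families of forms makes an induction possible.

\begin{lemma}\label{Lcount}
Let $m\ge0$, let $S$ be any set, and let $(\beta_s)_{s\in S}$ be $m$-linear
forms on $D$ such that, for some $M<\infty$ and all $f_1,\dots,f_m\in D$,
\begin{equation}\label{square}
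 \sum_{s\in S}|\beta_s(f_1,\dots,f_m)|^2\le M\prod_{i=1}^m\norm{f_i}^2.
\end{equation}
Then $\beta_s=0$ for all but countably many $s$.
\end{lemma}

\begin{proof}
For $m=0$, the $\beta_s$ are square summable numbers and the claim is clear.
Let $m\ge1$, assume the result for $m-1$, and write $\ff=(f_2,\dots,f_m)$.

Apply the induction hypothesis to the family $(\beta_s(g,\cdot))_s$ for each
$g$ in a countable dense subset of $C[0,1]$. Each $\beta_s$ is bounded, so after
discarding countably many $s$ we may assume that
\begin{equation}\label{cont}
 \beta_s(g,\cdot)=0\qquad\text{for all $s\in S$ and $g\in C[0,1]$}.
\end{equation}

Let $F\subset(0,1]$ be finite, and let $h:=\sum_{t\in F}\varepsilon_te_t$ with
$\varepsilon_t=\pm1$. If $g$ interpolates $h$ linearly between the points of
$F\cup\{0,1\}$, then $g$ is continuous and $\norm{h-g}\le1$. Hence
\eqref{cont}, and \eqref{square} with $f_1=h-g$, give
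\[
 \sum_{s\in S}\Bigl|\sum_{t\in F}\varepsilon_t\beta_s(e_t,\ff)\Bigr|^2
 \le M\prod_{i=2}^m\norm{f_i}^2.
\]
Average over the signs, and then take the supremum over $F$. This yields
\[
 \sum_{s\in S}\sum_{t\in(0,1]}|\beta_s(e_t,\ff)|^2
 \le M\prod_{i=2}^m\norm{f_i}^2.
\]
By the induction hypothesis, $\beta_s(e_t,\cdot)\ne0$ for only countably many
pairs $(s,t)$ with $t>0$. Moreover, $\beta_s(e_0,\cdot)=0$ by \eqref{cont}.
Thus, for all but countably many $s$, we have $\beta_s(e_t,\cdot)=0$ for every
$t\in[0,1]$, and then $\beta_s=0$ by density.
\end{proof}

\begin{theorem}\label{TD}
Every bounded $k$-linear form $\alpha$ on $D$ has an adapted sequence of
sampling operators.
\end{theorem}

\begin{proof}
If $\varphi\in D^*$ and $0\le u_0<\dots<u_R\le1$, then, for suitable signs,
\[
 \sum_{r=1}^R|\varphi(e_{u_{r-1}})-\varphi(e_{u_r})|
 =\varphi\Bigl(\sum_{r=1}^R\pm\one_{[u_{r-1},u_r)}\Bigr)\le\norm\varphi.
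\]
So $t\mapsto\varphi(e_t)$ has total variation at most $\norm\varphi$. In
particular, it has right limits, and the absolute values of its right jumps sum
to at most $\norm\varphi$.

We apply this to the $i$th argument of $\alpha$. For $t\in[0,1)$, the limit
\[
 \beta_{i,t}\bigl((f_j)_{j\ne i}\bigr):=\lim_{u\searrow t}
 \alpha(f_1,\dots,f_{i-1},e_t-e_u,f_{i+1},\dots,f_k)
\]
exists and defines a $(k-1)$-linear form, and
\[
 \sum_{t\in[0,1)}\bigl|\beta_{i,t}\bigl((f_j)_{j\ne i}\bigr)\bigr|
 \le\norm\alpha\prod_{j\ne i}\norm{f_j}.
\]
Squaring shows that $(\beta_{i,t})_t$ satisfies \eqref{square}. By
Lemma~\ref{Lcount}, there is a countable set $A\subset[0,1]$ such that
$\beta_{i,t}=0$ for all $i$ and all $t\notin A$. We may assume that $A$ contains
the rationals in $[0,1]$.

Choose finite sets $A_n\nearrow A$ containing $0$ and $1$, and define
\[
 T_nf(u):=f\bigl(\max\{a\in A_n:a\le u\}\bigr).
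\]
This is a sampling operator, and $T_ne_t=e_{t_n}$, where
$t_n:=\min\{a\in A_n:a\ge t\}$. If $t\in A$, then $t_n=t$ for large $n$. If
$t\notin A$, then $t_n>t$, $t_n\to t$ and $\beta_{i,t}=0$. In both cases
\eqref{adapt} holds with $f_i=e_t$ and arbitrary $f_j$, $j\ne i$. It extends to
all $f_i\in D$ by linearity and density, since $\norm{T_n}\le1$.
\end{proof}

We obtain at once \cite[Theorem 15.8]{JK}; the case $k=1$ is due to Pestman
\cite{Pestman}.

\begin{corollary}
Every bounded $k$-linear form on $D$ is measurable for the $\sigma$-field on
$D^k$ generated by the point evaluations.
\end{corollary}

\begin{proof}
Using \eqref{adapt} in one argument at a time, we get
\[
 \alpha(f_1,\dots,f_k)=\lim_{n_1\to\infty}\dotsm\lim_{n_k\to\infty}
 \alpha(T_{n_1}f_1,\dots,T_{n_k}f_k),
\]
and the form on the right is a polynomial in finitely many point values.
\end{proof}

\section{Moments of random functions}\label{Smom}

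For case (ii) of Theorem~\ref{Tfun} we use Grothendieck's theorem
\cite[Theorem 5.5]{Pisier} in the following form. If $L$ is a compact Hausdorff
space and $\alpha$ is a bounded bilinear form on $C(L)$, then there is a
positive linear functional $\lambda$ on $C(L)$ such that
\begin{equation}\label{groth}
 |\alpha(f,g)|\le q(f)q(g),\qquad\text{where } q(f):=\lambda(f^2)^{1/2}.
\end{equation}
(The usual statement has two probability measures; take a multiple of their
sum.) This applies also to $D$, which is isomorphic to some $C(L)$ as an ordered
Banach algebra, by the Gelfand--Naimark theorem for its complexification.

\begin{proof}[Proof of Theorem~\ref{Tfun}]
Fix a bounded $k$-linear form $\alpha$. By Lemma~\ref{LC} or Theorem~\ref{TD},
it has an adapted sequence $(T_n)$. For $0\le j\le k$, put
\[
 Z_j:=\alpha(T_{n_1}X,\dots,T_{n_j}X,X,\dots,X).
\]
By \eqref{adapt}, $Z_j\to Z_{j-1}$ pointwise as $n_j\to\infty$ with
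$n_1,\dots,n_{j-1}$ fixed. Since $Z_k$ is a polynomial in finitely many of the
variables $X(t)$, every $Z_j$ is measurable. We show below that each of these
$k$ limits is taken along a uniformly integrable sequence. It follows that
$Z_0=\alpha(X,\dots,X)$ is integrable, and that
\begin{equation}\label{formula}
 \E\alpha(X,\dots,X)=\lim_{n_1\to\infty}\dotsm\lim_{n_k\to\infty}
 \E\alpha(T_{n_1}X,\dots,T_{n_k}X).
\end{equation}
The same holds for $Y$. Lemma~\ref{Lfinite}, with $\Gamma$ the set of point
evaluations, now shows that \eqref{point} implies \eqref{multi}. The
implications \eqref{multi}$\implies$\eqref{weak}$\implies$\eqref{point} are
specializations.

It remains to verify the uniform integrability.

(i): We have $|Z_j|\le\norm\alpha\norm X^k$, which is integrable.

(ii): Take $\lambda$ and $q$ as in \eqref{groth}, and let $(S_n)$ be adapted to
the linear form $\lambda$. Let $U$ be a random element of $B$ with all $U(t)$
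measurable. By \eqref{sample}, $\lambda(S_n(U^2))$ is a linear combination of
variables $U(t)^2$, with non-negative coefficients of sum $\lambda(1)$. It
converges to $q(U)^2$, so $q(U)$ is measurable and Fatou's lemma gives
\[
 \E q(U)^2\le\lambda(1)\sup_t\E U(t)^2.
\]
Each $T_nX(t)$ is a convex combination of values of $X$, and hence
$\E\bigl(T_nX(t)\bigr)^2\le\sup_s\E X(s)^2$. Thus $q(X)$ and the variables
$q(T_nX)$ form a bounded set in $L^2$. By \eqref{groth},
\[
 |Z_2|\le q(T_{n_1}X)\,q(T_{n_2}X),\qquad |Z_1|\le q(X)\,q(T_{n_1}X).
\]
In each of the two limits, the bound therefore has the form $\xi\eta_n$, with
$\xi\in L^2$ fixed and $(\eta_n)$ bounded in $L^2$. Such a sequence is uniformly
integrable, because
$\E(\one_H\xi\eta_n)\le\norm{\one_H\xi}_2\sup_n\norm{\eta_n}_2$ for every event
$H$, and the right side is finite and tends to $0$ as $\P(H)\to0$.
\end{proof}

\begin{remark}
Janson \cite{JD} extended the theory to $D([0,1]^m)$, which is the closed linear
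span of the products $f_1(t_1)\dotsm f_m(t_m)$ with $f_r\in D$
\cite[Section 2.2]{JD}. Theorem~\ref{TD} covers this space too. Inserting such
products into a bounded $k$-linear form $\alpha$ on $D([0,1]^m)$ gives a bounded
$mk$-linear form on $D$; let $(T_n)$ be the sequence constructed for it above.
Acting in any one coordinate, $T_n$ is a contraction of $D([0,1]^m)$. By
density, \eqref{adapt} thus holds for $\alpha$ with $T_n$ acting in any one
coordinate of any one argument. Hence $\alpha$ is an $mk$-fold iterated limit of
polynomials in point values. Its measurability \cite[Section 5]{JD}, and case
(i) of Theorem~\ref{Tfun} for this space, follow as before.
\end{remark}

\end{document}
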